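\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Proof}{\noindent{\bf Proof:}\quad}
\newcommand{\m}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\def\F{\mathbb{F}}
\def\Fq{\mathbb{F}_q}
\def\Fb{\overline{\mathbb{F}}}
\def\PG{\mathrm{PG}}
\def\GL{\mathrm{GL}}
\def\Sym{\mathrm{Sym}}
\def\Aut{\mathrm{Aut}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}

\begin{document}

\title{Canonical forms of $3\times3\times3$ tensors over arbitrary fields, and the number of orbits over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
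\maketitle

\begin{abstract}
For an arbitrary field $\F$ we determine the orbits of tensors in $\F^3\otimes\F^3\otimes\F^3$, both with and without permutations of the factors. For every prime power $q$ we obtain closed formulas for the number of orbits over $\Fq$, and for the number of orbits of planes of $\PG(8,q)$ under the stabiliser of the Segre variety. This extends the classification of $2\times3\times3$ tensors by Lavrauw and Sheekey. The proof is based on the three plane cubics attached to a tensor. It is valid in all characteristics and needs no computer calculation.
\end{abstract}

\section{Introduction}

\subsection{Motivation and main results}

Let $V=\F^3\otimes\F^3\otimes\F^3$. Let $H$ be the group induced on $V$ by $\GL(3,\F)^3$, and let $G$ be generated by $H$ and the permutations of the three factors.

Lavrauw and Sheekey \cite{LS1} classified $2\times3\times3$ tensors over finite fields, algebraically closed fields and the reals. Geometrically, they found the orbits of points and lines in $\PG(\F^3\otimes\F^3)$. Here we treat the planes, and so all of $V$, with no hypothesis on the field. The problem includes the classification, up to linear isotopy, of all three-dimensional algebras, associative or not. In contrast with \cite{LS1}, the number of orbits over $\Fq$ grows with $q$.

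Call a tensor {\it degenerate} if, over the algebraic closure $\Fb$, its contraction by some nonzero functional on one of the factors has rank at most one. A {\it cubic triple} $(C,L,P)$ consists of a plane cubic $C$ over $\F$ (possibly singular, reducible or nonreduced), the line bundle $L=\cO_C(1)$, and a nontrivial line bundle $P$ on $C$ of degree zero on every geometric component.

Let $\eta_2$ and $\eta_3$ be the numbers of isomorphism classes of quadratic and cubic field extensions of $\F$. Let $\nu$ be the number of projective equivalence classes of absolutely irreducible plane cubics with an $\F$-rational singular point. These numbers may be infinite. When $\F=\Fq$, put $\delta_n=1$ if $n$ divides $q-1$, and $\delta_n=0$ otherwise.

\begin{maintheorem}
Let $\F$ be any field.
\begin{enumerate}
\item[(a)] The degenerate tensors in $V$ form $69+11\eta_2+4\eta_3+3\nu$ $H$-orbits and $29+5\eta_2+2\eta_3+\nu$ $G$-orbits, with the canonical forms of Lemma \ref{lem:nonconcise} and Theorem \ref{thm:deg}. For every finite field these numbers are $96$ and $40$.
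\item[(b)] The nonzero alternating tensors form one orbit. The remaining $H$-orbits correspond bijectively to the isomorphism classes of cubic triples. The $G$-orbit of $(C,L,P)$ is the union of the $H$-orbits of the triples $(C,L\otimes P^i,P^{\pm1})$, $i=0,1,2$.
\item[(c)] For every prime power $q$, the space $\Fq^3\otimes\Fq^3\otimes\Fq^3$ has precisely
\[
2q^2+5q+98+3\delta_2+6\delta_3+2\delta_4
\]
$H$-orbits, and precisely
\[
\tfrac16\left(7q^2+28q+252+21\delta_2+16\delta_3+12\delta_4\right)
\]
$G$-orbits.
\end{enumerate}
\end{maintheorem}

\subsection{Historical context}

Complex $3\times3\times3$ tensors were classified by Thrall and Chanler \cite{TC}, Ng \cite{Ng} and Nurmiev \cite{Nu}. The real case was settled by Di Trani, de Graaf and Marrani \cite{DGM}, using Galois cohomology. Over finite fields, the results of \cite{LS1} were extended to the format $2\times3\times r$ in \cite{LS2}. For the format $3\times3\times3$, Bremner and Hu \cite{BH} found by computer that over $\F_2$ there are $115$ nonzero $H$-orbits and $55$ nonzero $G$-orbits, in agreement with (c). We know of no earlier classification, or formula for the number of orbits, for general $q$.

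The idea behind (b) is not new. The relation between nondegenerate tensors and cubics with two line bundles appears in the work of Artin, Tate and Van den Bergh \cite{ATV} and of Bondal and Polishchuk \cite{BP} on regular algebras. For smooth cubics over non-closed fields see Bhargava and Ho \cite{BhH}. See also Ishitsuka \cite{Is}, who counts the smooth cubics over $\Fq$ with a given number of determinantal representations. We include a proof of (b), using the method of \cite{Be}, because we need it for all cubics and all fields. The main new results are (a) and (c).

\section{Definitions and preliminary results}

Write $(x_1,x_2,x_3)=(x,y,z)$. To $A=\sum a_{ijk}\,e_i\otimes e_j\otimes e_k$ we attach three matrices of linear forms,
\[
M_1=\Big(\sum_i a_{ijk}x_i\Big)_{j,k},\qquad
M_2=\Big(\sum_j a_{ijk}x_j\Big)_{i,k},\qquad
M_3=\Big(\sum_k a_{ijk}x_k\Big)_{i,j}.
\]
The values of $M_i$ form the {\it $i$-th contraction space} of $A$. The tensor is {\it concise} if all three contraction spaces have dimension three. This holds whenever two of the cubic forms $f_i=\det M_i$ are nonzero.

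We specify a tensor by its matrix $M=M_1$. Two tensors are $H$-equivalent exactly when their matrices are {\it equivalent}, that is, related by constant row and column operations and an invertible linear substitution. The $H$-orbits inside the $G$-orbit of $A$ are those of $M_1,M_2,M_3$ and their transposes. In particular, the unordered triple of the projective equivalence classes of $f_1,f_2,f_3$ is a $G$-invariant.

A {\it rank one point} of $M_i$ is a point of $\PG(2,\Fb)$ where $M_i$ has rank one. Note that $M_3$ has rank at most one at $v$ if and only if $M_1v=\ell w$, for a linear form $\ell$ and a constant vector $w$. The same holds for $M_2$, with $M_1^T$ in place of $M_1$. The word {\it rational} always means defined over $\F$.

A {\it pencil} is a matrix of linear forms in $x,y$. Let $Z_k$ be the $k\times(k+1)$ pencil with $x$ on the diagonal and $y$ on the superdiagonal, so that $Z_0$ is a zero column. We use Kronecker's theorem, which holds over every field \cite{Di}: under row and column operations, a pencil is uniquely a direct sum of blocks $Z_k$, blocks $Z_k^T$, and a square pencil with nonzero determinant, the last being determined by its homogeneous invariant factors.

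For a commutative associative unital algebra $B$ with basis $(b_j)$, let $\mu(B)$ be the multiplication table $(b_jb_k)$, where $B$ is identified with a space of linear forms. The letter $K$ always denotes a {\it quadratic algebra} $\F[t]/(t^2+\beta t+\alpha)$. There are $2+\eta_2$ of these up to isomorphism. For each we fix a presentation and put $g_K=y^2+\beta xy+\alpha x^2$.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item[(i)] Up to scalars and substitutions, a nonzero binary quadratic form equals $g_K$ for a unique $K$. If its coefficient of $y^2$ is nonzero, the substitution can be chosen to preserve $\langle x\rangle$.
\item[(ii)] Up to scalars and substitutions, irreducible binary cubic forms correspond bijectively to cubic field extensions.
\item[(iii)] Let $B$ be a product of algebras of the form $\F[t]/(g)$. Then $\mu(B)$ is equivalent to a symmetric tensor, and to the matrix of multiplication by a generic element of $B$. Its class determines $B$.
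\end{enumerate}
\end{lemma}
\Proof
Two generators of $K$ are related by an affine map, which gives (i). If $\theta,\theta'$ generate the same cubic field, a linear relation among $1,\theta,\theta',\theta\theta'$ expresses $\theta'$ as a M\"obius transform of $\theta$. This gives (ii).

In (iii) there is a functional $\lambda$ on $B$ for which the form $\lambda(ab)$ is nondegenerate. It identifies both matrices with the trilinear form $\lambda(abc)$. If $M$ is the generic multiplication matrix, the pairs $(X,Y)$ of constant matrices with $XM=MY$ form an algebra isomorphic to $B$.
\qed

\medskip

The alternating tensor has matrix $\Lambda=\sm{0&z&-y\\-z&0&x\\y&-x&0}$ and is nondegenerate. The next lemma is a case of the classical description of spaces of matrices of rank two; see \cite{EH}.

\begin{lemma}\label{lem:detzero}
If $A$ is concise and $f_1=0$, then $M_1$ is equivalent to $\Lambda$, or $M_3$ has a rational rank one point.
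\end{lemma}
\Proof
A space of matrices of rank at most one has a common row space or column space, so $M=M_1$ has generic rank two. By unique factorisation, its adjugate is $d\,vu^T$, where $d$ is a form and each of the vectors $u,v$ has coprime homogeneous entries. We have $Mv=0$ and $u^TM=0$. By conciseness neither $u$ nor $v$ is constant, so both are linear.

After column operations, $v=(x,y,z)^T$ or $v=(x,y,0)^T$. In the first case the rows of $M$ form a basis of the linear syzygies of $x,y,z$, as do the rows of $\Lambda$. In the second case the first two columns of $M$ are $yw$ and $-xw$, with $w$ constant.
\qed

\begin{lemma}\label{lem:rational}
If $A$ is concise and degenerate, then some $M_i$ has a rational rank one point, or $A$ is equivalent to $\mu(B)$ for a cubic field extension $B$.
\end{lemma}
\Proof
After permuting the factors, $Mv=\ell w$ over $\Fb$, with $v\ne0$. By Lemma \ref{lem:detzero} we may assume $f_1\ne0$.

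Suppose $f_1$ vanishes at all rational points. Then $\F=\F_2$, and $f_1$ is one of the seven nonzero elements of $\langle xy(x+y),xz(x+z),yz(y+z)\rangle$. These are the seven triples of concurrent rational lines. As $\ell$ divides $f_1$, we can take $\ell$, and then $v$, to be rational.

Otherwise we may assume $M=zI+xX+yY$, and $v$ is a common eigenvector of $X$ and $Y$. A rational line or plane invariant under $X$ and $Y$ gives a rational rank one point of $M_3$ or $M_2$. If there is none, the matrices commuting with $X$ and $Y$ form a division algebra $B$, of dimension $1$ or $3$. If $B=\F$, then $X$ and $Y$ generate the full matrix algebra by the density theorem, which contradicts the existence of $v$. So $B$ is a cubic field, $\F^3$ is one-dimensional over $B$, and $X,Y\in B$. By conciseness $I,X,Y$ is a basis of $B$, and Lemma \ref{lem:alg}(iii) applies.
\qed

\section{Orbits of tensors in $\F^3\otimes\F^3\otimes\F^3$}

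\subsection{Tensors which are not concise}

These are the tensors studied in \cite{LS1}, whose labels $o_i$ we keep. We need the list over an arbitrary field.

\begin{lemma}\label{lem:nonconcise}
The tensors which are not concise form $14+2\eta_2+\eta_3$ $G$-orbits. They are listed below according to the dimensions of their contraction spaces.
\begin{center}
\begin{tabular}{|l|p{7.6cm}|l|}
\hline
$(0,0,0)$&$0$&$o_0$\\
$(1,r,r)$&$xI_r$, $r=1,2,3$&$o_1,o_2,o_3$\\
$(2,2,2)$&$\mu(K)$&$o_5,o_6,o_{10}$\\
$(2,2,3)$&$Z_1\oplus(x)$, \ $Z_2$&$o_7,o_{11}$\\
$(2,3,3)$&$xI_2\oplus(y)$, \ $(x)\oplus\sm{x&y\\0&x}$, \ $Z_1\oplus Z_1^T$&$o_8,o_9,o_{12}$\\
$(2,3,3)$&the pencil whose only nontrivial invariant factor is $x^3$, or $xg_K$, or an irreducible cubic (one for each cubic field)&$o_{13},\dots,o_{17}$\\
\hline
\end{tabular}
\end{center}
The orbits of $0$, $xI_1$ and $\mu(K)$ are single $H$-orbits. Each of the others is a union of three $H$-orbits.
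\end{lemma}
\Proof
Order the factors by the dimensions of the contraction spaces. Then $M_1$ is a pencil, and Kronecker's theorem with Lemma \ref{lem:alg}(i),(ii) gives the list up to $H$-equivalence. It remains to see that interchanging two factors with equal dimensions fixes each class. The square pencils listed are equivalent to their transposes, and $\mu(K)$ is covered by Lemma \ref{lem:alg}(iii). The two classes of type $(2,2,3)$ are distinguished by whether the $2\times2$ determinant on the third contraction space is reducible. This is unaffected by interchanging the first two factors.
\qed

\subsection{Concise tensors with a rank one point}

Put $B_0=\F[s,t]/(s,t)^2$, and define
\[
D_1=\m{x&0&y\\0&y&0\\0&0&z},\qquad D_2=\m{x&0&y\\0&y&0\\0&x&z},
\]
\[
R(g)=\m{x&y&0\\0&0&x\\-\gamma y&\alpha x+\beta y&z},\qquad
S(f)=\m{x&y&0\\0&x&y\\c_1&c_2&c_3}.
\]
Here $g=\alpha x^2+\beta xy+\gamma y^2$, and $f=c_1y^2-c_2xy+c_3x^2$ is a cubic form singular at $(0,0,1)$, the $c_k$ being linear forms in $x,y,z$. Thus $\det R(g)=-xg$ and $\det S(f)=f$.

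Two choices of $(c_1,c_2,c_3)$ for the same $f$ differ by a constant combination of the first two rows. Moreover, the effect of a substitution in $x,y$ on $Z_2$ can be undone by row and column operations. So the class of $S(f)$ depends only on $f$ up to scalars and projectivities fixing $(0,0,1)$.

\begin{theorem}\label{thm:deg}
Every concise degenerate tensor is $G$-equivalent to exactly one of the following.
\begin{enumerate}
\item[(i)] $D_1$, $D_2$, or $\mu(B)$, where $B$ is $\F\times K$, $\F[t]/(t^3)$ or a cubic field extension.
\item[(ii)] $\mu(B_0)$.
\item[(iii)] $R(g)$, where $g$ is $0$, $x^2$, $xy$ or $g_K$.
\item[(iv)] $S(f)$, where $f$ is $zg_K$, $x(x^2-yz)$, $x(y^2-xz)$, or an absolutely irreducible cubic singular at $(0,0,1)$.
\end{enumerate}
Algebras are taken up to isomorphism, and cubics up to projective equivalence. Each $G$-orbit in (i) is a single $H$-orbit, and each of the others is a union of three $H$-orbits.
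\end{theorem}

\Proof
We show first that the list is complete. By Lemma \ref{lem:rational} we may assume that $M=M_1$ has a rational rank one point, and so that
\[
M=\m{W&p\\r&z},
\]
where the $2\times2$ matrix $W$, the column $p$ and the row $r$ involve only $x$ and $y$. We call $W$ the {\it core} of the rank one point. It is well defined up to equivalence. Since $z$ can absorb any change in the corner, we may add columns of $W$ to $p$, add rows of $W$ to $r$, and rescale $p$ and $r$ independently. We may also transpose $M$. By Lemma \ref{lem:nonconcise} there are five possibilities for $W$.

\medskip
{\bf Case (1):} {\it $W=0$.}
By conciseness the entries of $p$ are independent, and so are those of $r$. Hence we may take $p^T=r=(x,y)$, and $M=\mu(B_0)$.

\medskip
{\bf Case (2):} {\it $W=\sm{x&y\\0&0}$.}
We can remove the first entry of $p$. The second is nonzero, so we may take $p=(0,x)^T$. The row $r=(r_1,r_2)$ is determined modulo $(x,y)$ by $g=xr_2-yr_1$, so $M$ is equivalent to $R(g)$. We can still rescale $g$ and apply substitutions preserving $\langle x\rangle$. This gives (iii).

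\medskip
Case (2) arises when the contraction spaces of the core have dimensions $2,2,1$, and the $1$ does not belong to the factor that was contracted. Now a row of $M$ with a single nonzero entry $\ell$ gives a rank one point of $M_2$. Its core, with the first two factors interchanged, is obtained by deleting the row and the column of $\ell$ and reducing modulo $\ell$. We therefore have the following criterion.

\smallskip\noindent
$(*)$ {\it If this $2\times2$ matrix is equivalent to $xI_2$ or to $\sm{0&y\\0&z}$, then the tensor is $G$-equivalent to one in (iii).}

\medskip
{\bf Case (3):} {\it $W=\sm{x&0\\0&0}$.}
By conciseness the second entries $p_2,r_2$ of $p,r$ are nonzero. Suppose one of them is not in $\langle x\rangle$. Then we may assume $p_2=y$, and after using the first column and second row, $p=(0,y)^T$. If $r_2\notin\langle y\rangle$, then $(*)$ applies to the second row. If $r_2\in\langle y\rangle$, we reduce to $r=(0,y)$, and $M=\mu(\F\times\F[t]/(t^2))$.

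Otherwise we may take $p=(ay,x)^T$ and $r=(by,x)$. If $ab\ne0$, scaling and permuting rows and columns gives $\sm{0&0&x\\0&x&y\\x&y&z}=\mu(\F[t]/(t^3))$. If $ab=0$, say $b=0$, then the second row gives a rank one point with zero core, and Case (1) applies.

\medskip
Before the last two cases we examine the tensors $S(f)$. Write $f=zg+h$, with $g,h$ forms in $x,y$. Conciseness gives $g\ne0$, and changing $z$ alters $h$ by an arbitrary multiple of $g$. If $g$ and $h$ are coprime, then $f$ is absolutely irreducible, and $(0,0,1)$ is its only singular point. If $g$ divides $h$, we reach $zg_K$. Otherwise their greatest common divisor is a rational linear form, and $(g,h)$ reduces to $(-xy,x^3)$ or $(-x^2,xy^2)$. So every concise $S(f)$ is equivalent to one in (iv).

Let $\Gamma_{ik}$ be the coefficient of $x_i$ in $c_k$, and put $\ell_i=\sum_k\Gamma_{ik}x_k$. The other two matrices of $S(f)$ are
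\begin{equation}\label{eq:S}
M_2=\m{x&y&0\\0&x&y\\0&0&0}+z\Gamma,\qquad
M_3=\m{x&y&\ell_1\\y&z&\ell_2\\0&0&\ell_3}.
\end{equation}
In particular, for every $\ell\neq0$ the matrix $\sm{x&y\\y&z}\oplus(\ell)$ is $G$-equivalent to some $S(zg)$.

\medskip
{\bf Case (4):} {\it $W=xI_2$.}
We may assume that $p$ and $r$ involve only $y$. They are not both zero, so after transposition and conjugation $p=(y,0)^T$ and $r=(ay,by)$. If $a=0$, then $(*)$ applies to the second row. If $a\ne0$, a further conjugation and scaling gives $r=(y,0)$. Then $M$ is equivalent to $\sm{x&y\\y&z}\oplus(x)$, which is covered by (iv).

\medskip
{\bf Case (5):} {\it $W=\mu(K)$.}
If $p=0$ and $r=0$, then $M=\mu(\F\times K)$. As $W$ is symmetric, we may therefore assume that $p$ is not a combination of the columns of $W$. If the pencil $(W\ p)$ has rank two at every point of $\PG(1,\Fb)$, it is equivalent to $Z_2$, and $M$ is equivalent to some $S(f)$. The same applies to $(W\ r^T)$ and $M^T$. So assume that each of these two pencils drops rank somewhere.

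Suppose $K$ is a field. Then $(W\ p)$ drops rank at a zero $\xi=(1,\theta)$ of $\det W$, and $\F(\theta)\cong K$. Let $u\in K^2$ span the left kernel of $W(\xi)$. The $\F$-linear map $p'\mapsto u^Tp'(\xi)$ sends the four-dimensional space of columns of linear forms onto $K$. Its kernel is therefore spanned by the columns of $W$. But it contains $p$, a contradiction.

Suppose $K=\F[t]/(t^2)$ and $W=\sm{y&x\\x&0}$. We reduce to $p=(ay,by)^T$. The rank can drop only at $x=0$, which forces $b=0$. Then $a\ne0$, and $(*)$ applies to the second row.

Suppose $K=\F\times\F$ and $W=\sm{x&0\\0&y}$. We reduce to $p=(ay,bx)^T$ and $r=(cy,dx)$, and the rank conditions read $ab=cd=0$. By symmetry we may take $p=(y,0)^T$. The choices $r=0$, $(0,x)$ and $(y,0)$ give $D_1$, $D_2$ and $\sm{x&y\\y&z}\oplus(y)$ respectively. Hence the list is complete.

\medskip
{\bf The orbits are distinct.}
We compute $(f_1,f_2,f_3)$ up to projective equivalence. The results are tabulated in Section \ref{sec:summary}. They show in particular that the listed tensors are concise. They are also degenerate: for $\mu(B)$ in (i), multiplication by a generator of a minimal ideal of $B\otimes\Fb$ has rank one, and the others have the rank one point $(0,0,1)$.

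For $\mu(B)$ in (i), Lemma \ref{lem:alg}(iii) shows that the $G$-orbit is a single $H$-orbit, that it determines $B$, and that each $f_i$ is the norm form of $B$.

Writing $ijk$ for $e_i\otimes e_j\otimes e_k$, we have $D_1=111+222+333+213$ and $D_2=D_1+132$. Relabelling $e_1,e_2,e_3$ in all factors at once is transitive on the six orderings of $123$, and on the pairs of orderings of equal parity. So it undoes any permutation of the factors. Thus $D_1$ and $D_2$ also give single $H$-orbits, with all $f_i$ equivalent to $xyz$.

For $\mu(B_0)$ the cubics are $0,z^3,z^3$. For $R(g)$ we have
\begin{equation}\label{eq:R}
M_2=\m{x&\alpha z&y\\-\gamma z&x+\beta z&0\\0&0&z},\qquad
M_3=\m{x&z&\alpha y\\y&0&\beta y-\gamma x\\0&0&z},
\end{equation}
so the cubics are $xg$, $z(x^2+\beta xz+\alpha\gamma z^2)$ and $yz^2$. When $\gamma=1$ the first two are equivalent, and they determine $K$.

All the cubics so far are zero or split into lines over $\Fb$. For $S(f)$, on the other hand, (\ref{eq:S}) shows that $f_3=(xz-y^2)\ell_3$ contains a smooth conic, and that $z$ divides $f_2$. For $f=zg$ we get $f_2=f$. For $f=x(x^2-yz)$ and $f=x(y^2-xz)$, take $(c_1,c_2,c_3)=(0,z,x)$ and $(x,0,-z)$. Then $f_3$ is equivalent to $f$, and $f_2$ is $xyz$ and $xz(x+z)$ respectively. So the $G$-orbit determines $f$: it is the absolutely irreducible member of the triple if there is one, and otherwise the class occurring twice.

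Comparing the triples leaves only two coincidences. The tensors $\mu(\F^3)$, $D_1$ and $D_2$ have the same cubics, but they have three, two and one rank one points respectively. The tensors $\mu(\F\times\F[t]/(t^2))$ and $R(y^2)$ have the same cubics, but each $M_i$ of the former has two rank one points, while the matrix $R(y^2)$ has only one.

\medskip
{\bf Splitting into $H$-orbits.}
We show that in (ii)--(iv) some $M_i$ is equivalent to its transpose. For $\mu(B_0)$ the matrix $M_1$ is symmetric, and for $S(zg)$ the matrix $M_3$ is symmetric. For the others write
\[
\Delta(d_1,d_2,d_3;a,b,c)=\m{d_1&a&c\\0&d_2&b\\0&0&d_3}.
\]
This matrix is equivalent to its transpose if some substitution interchanges $d_1$ with $d_3$ and $a$ with $b$, and fixes $d_2$ and $c$. After permuting rows and columns, and using (\ref{eq:S}) and (\ref{eq:R}), we have the following.
\begin{center}
\begin{tabular}{|l|c|l|l|}
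\hline
Tensor&Matrix&Triangular form&Substitution\\
\hline
$R(\alpha x^2)$, $\alpha=0,1$&$M_1$&$\Delta(x,\alpha x,x;y,z,0)$&$y\leftrightarrow z$\\
$R(xy)$&$M_2$&$\Delta(x,x+z,z;0,0,y)$&$x\leftrightarrow z$\\
$R(g_K)$&$M_3$&$\Delta(z,y,z;x,\beta y-x,\alpha y)$&$x\mapsto\beta y-x$\\
$S(x(x^2-yz))$&$M_2$&$\Delta(x,y,z;z,x,y)$&$x\leftrightarrow z$\\
$S(x(y^2-xz))$&$M_2$&$\Delta(x+z,x,-z;y,y,0)$&$z\mapsto-x-z$\\
\hline
\end{tabular}
\end{center}
So the stabiliser of the $H$-orbit in $\Sym(3)$ contains a transposition, and has index $1$ or $3$. Except for $R(y^2)$, the three cubics are not all equivalent, so the index is $3$. The unique rank one point of $R(y^2)$ has core $\sm{x&y\\0&0}$, which is not equivalent to its transpose, so here too the index is $3$.
\qed

\subsection{Tensors without rank one points}

We use the following standard fact, valid over any field; see \cite[Section 1]{Be} and \cite[Section 2]{ES}. Let $\cN$ be a line bundle on a plane cubic $C$, with $H^0(\cN(-1))=H^1(\cN(-1))=0$. Then there is an exact sequence of sheaves on the plane
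\begin{equation}\label{eq:res}
0\longrightarrow\cO(-1)^3\stackrel{M}{\longrightarrow}\cO^3\longrightarrow\cN\longrightarrow0 .
\end{equation}
The matrix $M$ is unique up to row and column operations, and $\det M$ defines $C$. An isomorphism of cubic triples is an isomorphism of curves over $\F$ which preserves the classes of both bundles. It is therefore induced by a projectivity.

\begin{theorem}\label{thm:nondeg}
The $H$-orbits of nondegenerate tensors, other than that of $\Lambda$, correspond bijectively to the isomorphism classes of cubic triples $(C,L,P)$, by taking $\cN=L\otimes P$ in (\ref{eq:res}). A transposition $\tau$ and a $3$-cycle $\sigma$ of the factors act by
\[
\tau(C,L,P)=(C,L,P^{-1}),\qquad\sigma(C,L,P)=(C,L\otimes P,P).
\]
\end{theorem}

\Proof
Consider any $M=M_1$ with $f_1\ne0$ and with rank at least two at every point of $\PG(2,\Fb)$. Its cokernel $\cN$ is locally generated by one element and has Fitting ideal $(f_1)$. So it is a line bundle on the cubic $C$ defined by $f_1$. By (\ref{eq:res}), the bundle $P=\cN(-1)$ has no cohomology. It is therefore nontrivial, and it has total degree zero since $\chi(\cO_C)=0$.

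Let $\ell$ be a line contained in $C$ over $\Fb$. The restriction of $M$ to $\ell$ is a pencil of constant rank two. So it has the form $Z_a\oplus Z_b^T$ with $a+b=2$, and its cokernel is $\cO_\ell(b)$. Now the tensor is degenerate if and only if a nontrivial combination of the rows or of the columns of $M$ vanishes on a line, and such a line must lie in $C$. This happens if and only if $b\ne1$ for some $\ell$. At most one component of $C$ is not a line. Hence the tensor is nondegenerate if and only if $P$ has degree zero on every geometric component.

By Lemma \ref{lem:detzero}, every nondegenerate tensor not equivalent to $\Lambda$ thus gives a cubic triple, and the triple determines its $H$-orbit. To see that every triple occurs, it suffices to show $H^0(P)=0$, because $\chi(P)=0$.

Let $s$ be a nonzero section of $P$. Since $P$ has no subsheaf of finite support, the image of $s:\cO_C\to P$ is $\cO_{C'}$, where $C=C'+C''$ as divisors. If $C''=0$, then $s$ is injective. It is then an isomorphism, since $\chi(\cO_C)=\chi(P)$, and this contradicts the nontriviality of $P$. Otherwise $s$ is a section of the subsheaf of $P$ annihilated by the equation of $C'$, which is $P(-C'')|_{C'}$. This bundle has negative degree on every component of the line or conic $C'$, so it has no nonzero section. (On a double line, it is an extension of two negative line bundles on the reduced line.) This proves the bijection.

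Dualising (\ref{eq:res}) shows that $M^T$ has cokernel $\mathcal{E}xt^1(\cN,\cO(-1))=\cN^{-1}(2)=L\otimes P^{-1}$. This gives $\tau$. Next, the three equations $\sum_{i,j}a_{ijk}x_iu_j=0$ define a subscheme of $\mathbb P^2\times\mathbb P^2$, which is the projectivisation of $\cN$. The first projection maps it isomorphically onto $C$, and identifies the two hyperplane bundles with $L$ and $L\otimes P$. Interchanging the first two factors of $V$ interchanges these two bundles, and so gives the triple $(C,L\otimes P,P^{-1})$. Composing with $\tau$ gives $\sigma$.
\qed

\subsection{Cubic triples over finite fields}

In this section $\F=\Fq$.

\begin{definition}
The {\it count} of a $\Sym(3)$-invariant set of $H$-orbits is $[n,n_\tau,n_\sigma]$. Here $n$ is the number of orbits in the set, and $n_\tau,n_\sigma$ are the numbers fixed by $\tau$ and by $\sigma$.
\end{definition}

We recall the structure of the generalised Jacobian $J$ of a plane cubic $C$; see \cite[Section 9.2]{BLR}. It is a smooth connected one-dimensional group with Lie algebra $H^1(\cO_C)$, and $J(\F)$ is the group of line bundles of degree zero on all geometric components. If $C$ is singular and has only nodes, then $J$ is a torus whose character group is the first homology of the dual graph, which is a cycle. For all other singular cubics, $J$ is the additive group.

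\begin{lemma}\label{lem:reducible}
The triples for which the equation of $C$ is reducible over $\Fb$ have count
\[
[\,3q+2+2\delta_2,\ \ 2q+4+3\delta_2,\ \ 3q+2+2\delta_2\,].
\]
\end{lemma}
\Proof
There are eleven such cubics up to projective equivalence. They are $x^3$, $x^2y$, three kinds of concurrent lines, three kinds of triangle, and a conic with a tangent, secant or external line. The three kinds correspond to the cycle type of Frobenius on the lines. For each cubic we need the orbits of its projective automorphism group on $J(\F)\setminus\{0\}$.

For the five cubics which can be written in $x,y$ alone, and for $x(xz-y^2)$, the group $J$ is additive. An automorphism acts on it by the same scalar as on $H^1(\cO_C)\cong H^2(\cO(-C))$. If $f$ is the equation of $C$, the latter space is spanned by the \v Cech class $f/xyz$. The substitution $(x,y,tz)$ in the first five cases, and $(x,ty,t^2z)$ in the sixth, multiplies this class by $t^{-1}$. So each of these cubics gives one orbit, which is fixed by $\tau$.

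For the other five cubics $J$ is a torus. An automorphism acts on it as $1$ or $-1$, according as it preserves or reverses the orientation of the dual graph. Likewise $J(\F)$ is cyclic of order $q-1$ or $q+1$, according as Frobenius preserves or reverses the orientation.

The order is $q-1$ for the rational triangle and the conic with a secant. It is $q+1$ for the triangle with exactly one rational side and the conic with an external line. In these four cases some rational projectivity reverses the orientation. Together they give $(q-2+\delta_2)+(q+\delta_2)$ orbits, all fixed by $\tau$. For the triangle with three conjugate sides the order is $q-1$. Here every rational automorphism commutes with a $3$-cycle of the sides, and so preserves the orientation. This gives $q-2$ orbits, of which $\delta_2$ are fixed by $\tau$.

Finally, the eleven cubics are pairwise non-isomorphic as abstract curves over $\F$. So $(C,L\otimes P)\cong(C,L)$, and $\sigma(C,L,P)\cong(C,L,P')$, where $P'$ is the image of $P$ under an automorphism of the abstract curve. In every case above, these automorphisms have the same orbits on $J(\F)$ as the projective ones. Hence $\sigma$ fixes all the orbits.
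\qed

\medskip

Now let $C$ be absolutely irreducible. It has a smooth rational point $O$, by the Hasse bound or by projection from its singular point. So $(C,O)$ is isomorphic to a possibly singular Weierstrass cubic $E$. We write $E(\F)$ for the group of smooth rational points, and identify it with $J(\F)$. Then $L\cong\cO(2O+Q)$ for a unique $Q\in E(\F)$.

Every automorphism of $C$ is a translation composed with an automorphism fixing $O$. Translations act trivially on $J$, and move $Q$ through its coset of $3E(\F)$. Thus cubic triples correspond to isomorphism classes of triples
\begin{equation}\label{eq:EQP}
(E,Q,P),\qquad Q\in E(\F)/3E(\F),\quad P\in E(\F)\setminus\{O\}.
\end{equation}
Here $\sigma$ replaces $Q$ by $Q+P$. Using the automorphism $-1$, we see that $\tau$ replaces $Q$ by $-Q$.

\begin{lemma}\label{lem:nu}
For every finite field, $\nu=4$.
\end{lemma}
\Proof
We count the pairs $(E,Q)$ with $E$ singular. The split and non-split nodal cubics have cyclic groups of orders $q-1$ and $q+1$, and automorphisms $\pm1$. The cuspidal cubic has group $(\F,+)$ and automorphisms $\F^*$. Each gives two classes if $3$ divides $|E(\F)|$, and one otherwise. Exactly one of $q-1,q,q+1$ is divisible by $3$.
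\qed

\begin{lemma}\label{lem:irreducible}
The triples for which $C$ is absolutely irreducible have count $[n,n_\tau,n_\sigma]$, where
\begin{align*}
n&=2q^2+2q-1+\delta_2+6\delta_3+2\delta_4,\\
n_\tau&=q^2+3q-3+\delta_2+2\delta_3+2\delta_4,\\
n_\sigma&=q^2+q-1+\delta_2+2\delta_3+2\delta_4.
\end{align*}
\end{lemma}
\Proof
Let $\phi(Q)$ be $Q$, $-Q$ or $Q+P$ respectively. In each case $\phi$ commutes with $\Aut(E,P)$. A $\phi$-stable orbit of this group accounts for exactly $|\Aut(E,P)|$ pairs $(\alpha,Q)$ with $\alpha Q=\phi(Q)$, and the other orbits account for none. By (\ref{eq:EQP}), the three numbers are therefore
\begin{equation}\label{eq:burnside}
\sum_{(E,P)}\frac1{|\Aut(E,P)|}\sum_{\alpha\in\Aut(E,P)}\#\{Q\in E(\F)/3E(\F):\alpha Q=\phi(Q)\}.
\end{equation}
As is usual for elliptic curves, the {\it mass} of a set of isomorphism classes is the sum of $1/|\Aut|$ over the set. It equals the number of equations in a given normal form, divided by the order of the group of coordinate changes preserving that form.

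\medskip
{\bf Four masses.} Placing $P$ at $(0,0)$ gives
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x,\qquad(a_3,a_4)\ne(0,0).
\]
The remaining coordinate changes are $(x,y)\mapsto(u^2x,u^3y+u^2sx)$, with $u\in\F^*$ and $s\in\F$. They act by
\begin{equation}\label{eq:change}
ua_1'=a_1+2s,\quad u^2a_2'=a_2-sa_1-s^2,\quad u^3a_3'=a_3,\quad u^4a_4'=a_4-sa_3.
\end{equation}
So the pairs $(E,P)$ have mass $q^2(q^2-1)/(q(q-1))=q^2+q$.

Let $U$ denote a rational point of order three. Placing $U$ at $(0,0)$, with tangent $y=0$, gives
\begin{equation}\label{eq:three}
y^2+a_1xy+a_3y=x^3,\qquad a_3\ne0,
\end{equation}
and only the $q-1$ scalings remain. So the pairs $(E,U)$ have mass $q$.

Equation (\ref{eq:three}) has $2q(q-1)$ solutions $(a_1,a_3,x,y)$ with $x=0$, and $(q-1)^3$ with $x\ne0$. The total is $(q-1)(q^2+1)$. The point $(x,y)$ is singular or of order two exactly when $2y+a_1x+a_3=0$. These solutions are
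\[
(x,y)=(-t^2,t^3),\qquad a_3=t^2(a_1-2t),\qquad t\ne0,\quad a_1\ne2t,
\]
and the point is singular exactly when $a_1=3t$. So $q-1$ solutions are singular points, and $(q-1)(q-2)$ are points of order two. Hence the triples $(E,U,P)$ have mass $q^2$, and those with $2P=O$ have mass $q-2$.

\medskip
{\bf Automorphisms.} We read these off from (\ref{eq:change}). If $a_3\ne0$, normalise $a_4=0$. An automorphism then has $s=0$ and $u^3=1$, and $u\ne1$ is possible exactly when $\delta_3=1$ and $a_1=a_2=0$.

If $a_3=0$, then $2P=O$. For $q$ odd, normalise $a_1=0$. An automorphism then has $s=0$ and $u^4=1$. The value $u=-1$ always occurs and gives $\alpha=-1$; these pairs have mass $q$. Values of order four occur exactly when $\delta_4=1$ and $a_2=0$; these pairs have mass $1$. For $q$ even, $u=1$ and $s\in\{0,a_1\}$. So the only nontrivial automorphism is $-1$, and it is nontrivial exactly when $a_1\ne0$; these pairs have mass $q-1$.

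We now evaluate (\ref{eq:burnside}), using the fact that $|E(\F)/3E(\F)|$ is one more than the number of points $U$.

\medskip
{\bf Case (1):} {\it $\alpha=1$.} The contribution to $n$ is $(q^2+q)+q^2$, and the contribution to $n_\tau$ is $q^2+q$. For $n_\sigma$ we need $P\in3E(\F)$, and we obtain
\[
\sum_E\frac{(|3E(\F)|-1)\,|E(\F)/3E(\F)|}{|\Aut E|}
=\sum_E\frac{|E(\F)|-|E(\F)/3E(\F)|}{|\Aut E|}=(q^2+q)-q=q^2 .
\]

\medskip
{\bf Case (2):} {\it $\alpha=-1\ne1$.} These pairs have mass $q-1+\delta_2$, and $P=3P\in3E(\F)$. For $n$ and $n_\sigma$ the only solution is $Q=0$, while for $n_\tau$ every $Q$ is a solution. If $E$ has a point $U$, then $-1\ne1$ automatically, so the nonzero $Q$ contribute $q-2$. The contribution is $[\,q-1+\delta_2,\ 2q-3+\delta_2,\ q-1+\delta_2\,]$.

\medskip
{\bf Case (3):} {\it $\alpha$ has order four.} There are two such $\alpha$, on a set of mass $\delta_4$. Since $\alpha^2=-1$, both $\alpha-1$ and $\alpha+1$ are invertible modulo $3$. So each equation has one solution, and each number receives $2\delta_4$.

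\medskip
{\bf Case (4):} {\it $\alpha$ has order three.} Here $\delta_3=1$, and $E$ is the smooth curve $y^2+a_3y=x^3$. These pairs have mass $1$. We have $\alpha(x,y)=(\omega x,y)$, where $\omega$ is one of the two primitive cube roots of unity. Moreover $\alpha^2+\alpha+1=0$, $(\alpha-1)^2=-3\alpha$, and $\ker(\alpha-1)=\langle P\rangle$ has order three.

As $\alpha+1$ is invertible, $n_\tau$ receives $2\delta_3$. The subgroup $(\alpha-1)E(\F)$ has index three and contains $3E(\F)$. So the kernel of $\alpha-1$ on $E(\F)/3E(\F)$ has order three, and $n$ receives $6\delta_3$.

The equation $(\alpha-1)Q=P$ has three solutions if $P\in(\alpha-1)E(\F)$, and none otherwise. The preimages of $\pm P$ under $\alpha-1$ are the six points of order three outside $\langle P\rangle$. They are given by $x^3=-a_3^2$ and $y=\omega^{\pm1}a_3$. So they are rational exactly when $a_3$ is a cube, which happens on a set of mass $1/3$. Thus $n_\sigma$ receives $2\delta_3$.

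Adding the four cases proves the lemma.
\qed

\subsection{Canonical forms of tensors in $\F^3\otimes\F^3\otimes\F^3$}\label{sec:summary}

We can now assemble the results.

\medskip
\noindent{\bf Proof of the Main Theorem:}\quad
By Lemma \ref{lem:nonconcise} and Theorem \ref{thm:deg}, there are $9+2\eta_2+\eta_3$ degenerate $G$-orbits consisting of one $H$-orbit, and $20+3\eta_2+\eta_3+\nu$ consisting of three. For a finite field $\eta_2=\eta_3=1$, and $\nu=4$ by Lemma \ref{lem:nu}, so these numbers are $12$ and $28$. This proves (a). Part (b) is Theorem \ref{thm:nondeg}.

Over $\Fq$ the degenerate tensors thus have count $[96,40,12]$, and $\Lambda$ has count $[1,1,1]$. Adding Lemmas \ref{lem:reducible} and \ref{lem:irreducible}, the count of all of $V$ is
\begin{align*}
n&=2q^2+5q+98+3\delta_2+6\delta_3+2\delta_4,\\
n_\tau&=q^2+5q+42+4\delta_2+2\delta_3+2\delta_4,\\
n_\sigma&=q^2+4q+14+3\delta_2+2\delta_3+2\delta_4.
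\end{align*}
By Burnside's lemma the number of $G$-orbits is $(n+3n_\tau+2n_\sigma)/6$. This proves (c).
\qed

\medskip

The table below collects the concise degenerate $G$-orbits. The cubics are given up to projective equivalence. The third column is the number of $H$-orbits in each $G$-orbit, and the last is the number of $G$-orbits when $\F$ is finite.

\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
Canonical form&$f_1,\ f_2,\ f_3$&$H$-orbits&Over $\Fq$\\
\hline
$\mu(\F\times K)$&$zg_K,\ zg_K,\ zg_K$&1&3\\
$\mu(\F[t]/(t^3))$&$x^3,\ x^3,\ x^3$&1&1\\
$\mu(B)$, $B$ a cubic field&the norm form, three times&1&1\\
$D_1$, $D_2$&$xyz,\ xyz,\ xyz$&1&2\\
$\mu(B_0)$&$0,\ x^3,\ x^3$&3&1\\
$R(0)$&$0,\ x^2y,\ x^2y$&3&1\\
$R(x^2)$&$x^3,\ x^2y,\ x^2y$&3&1\\
$R(xy)$&$x^2y,\ xy(x+y),\ x^2y$&3&1\\
$R(g_K)$&$xg_K,\ xg_K,\ x^2y$&3&3\\
$S(zg_K)$&$zg_K,\ zg_K$, conic and line&3&3\\
$S(f)$, $f=x(x^2-yz)$&$f,\ xyz,\ f$&3&1\\
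$S(f)$, $f=x(y^2-xz)$&$f,\ xy(x+y),\ f$&3&1\\
$S(f)$, $f$ absolutely irreducible&$f$, contains a line, conic and line&3&4\\
\hline
\end{tabular}
\end{center}

A representative of the orbit $(C,L,P)$ is obtained by twisting (\ref{eq:res}) by $\cO(1)$ and taking sections. It is the tensor whose third contraction space is the kernel of the multiplication map
\[
H^0(L)\otimes H^0(L\otimes P)\longrightarrow H^0(L^2\otimes P).
\]

For small $q$ the total numbers of orbits are as follows.
\[
\begin{array}{|l|c|c|c|c|c|c|c|}
\hline
q&2&3&4&5&7&8&9\\
\hline
H\mbox{-orbits}&116&134&156&178&240&266&310\\
G\mbox{-orbits}&56&70&82&100&138&154&184\\
\hline
\end{array}
\]

\begin{corollary}
The planes of $\PG(\Fq^3\otimes\Fq^3)$ form $2q^2+5q+77+3\delta_2+6\delta_3+2\delta_4$ orbits under $\GL(3,q)\times\GL(3,q)$. Under the full stabiliser of the Segre variety, which also contains transposition, they form $\frac12(3q^2+10q+104+7\delta_2+8\delta_3+4\delta_4)$ orbits.
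\end{corollary}
\Proof
The groups $H$ and $\langle H,\tau\rangle$ have $n$ and $(n+n_\tau)/2$ orbits on $V$. By the Main Theorem of \cite{LS1}, exactly $21$ and $18$ of these have a first contraction space of dimension at most two. The others correspond to planes.
\qed

\begin{remark}
The argument of Lemma \ref{lem:nu} gives $\nu=3$ for the real field. For an algebraically closed field it gives $\nu=2$, except in characteristic $3$, where $\nu=3$. The numbers of degenerate $H$- and $G$-orbits in these three cases are $(89,37)$, $(75,31)$ and $(78,32)$. So, unlike for $2\times3\times3$ tensors, the classification over an algebraically closed field depends on the characteristic.
\end{remark}

\begin{remark}
Taking orthogonal complements, as in \cite{LS2}, we obtain the orbits of subspaces of $\F^3\otimes\F^3$ of every dimension except $4$ and $5$. Those two dimensions amount to the format $3\times3\times4$, which is not treated here.
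\end{remark}

\end{document}
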